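\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wall}{\mathsf{Wall}}
\newcommand{\plat}{\mathsf{Plateau}}

\title{A short proof of correlation decay for branching random walk\\ in a small ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

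\maketitle

\begin{abstract}
Take a $b$-ary branching random walk with standard Gaussian increments, and condition
all of its endpoints to lie in $[-r,r]$. Winstein recently showed that correlations
between endpoints then decay exponentially, with correlation length $O(r)$. We give a
short proof whose only outside input is Pr\'ekopa's theorem. The conditioning increases
no covariance between endpoints, and in a tree of depth $\lceil r\rceil$ it decreases the
variance of each endpoint by at least $e^{-O(r)}$. Summing over pairs of endpoints shows
that one renormalized potential is uniformly convex, and a linear recursion does the rest.

The same argument proves Winstein's general theorem on hierarchical field theories with
confining potentials, with the explicit decay rate $b^{-2d}$ at distance $d$. For the power
potentials $\lambda|\phi|^\alpha$ it gives bounds which are uniform over all $\alpha\geq2$.
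\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns a branching random walk whose endpoints are held between a floor and
a ceiling. Our purpose is to give a simpler proof of the correlation decay established in
\cite{W}. We first describe the model and the results, and then discuss where the
ingredients come from.

\subsection{Setup and main result}

Fix an integer $b\geq2$ and write $[b]=\{1,\dots,b\}$. The vertices of the $b$-ary tree of
depth $n$ are the strings over $[b]$ of length at most $n$. Its leaves, or \emph{endpoints},
form the set $[b]^n$, and a vertex $v$ of length $|v|$ has \emph{height} $n-|v|$. Attach
independent standard Gaussians $\zeta_u$ to the vertices other than the root. The branching
random walk (BRW) started from $x\in\R$ is
\[
    \phi_v=x+\sum_{\varnothing\neq u\preceq v}\zeta_u ,
\]
where $u\preceq v$ means that $u$ is a prefix of $v$. The \emph{distance}
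$\dist(\tau_1,\tau_2)$ between two endpoints is the height of their last common ancestor,
so that $\Cov[\phi_{\tau_1},\phi_{\tau_2}]=n-\dist(\tau_1,\tau_2)$.

\begin{theorem}\label{thm:brw}
There is a constant $C$ depending only on $b$ such that, for all $n\geq1$, $r>0$ and
$\tau_1,\tau_2\in[b]^n$, the BRW started from $0$ satisfies
\[
    0\leq\Cov\Big[\phi_{\tau_1},\phi_{\tau_2}\,\Big|\,\max_{\tau\in[b]^n}|\phi_\tau|\leq r\Big]
    \leq C\,(eb^2)^{2r}\,b^{-2\dist(\tau_1,\tau_2)} .
\]
\end{theorem}

This contains \cite[Theorem 1.1]{W}, which is the bound $C\exp(-c\,\dist(\tau_1,\tau_2)+Cr)$
for some $C,c>0$ depending on $b$.

\subsection{Results for hierarchical field theories}

The conditioning above is one example of a convex potential acting on the endpoints.

\begin{definition}
A \emph{potential} is a convex function $H:\R\to\R\cup\{\infty\}$ which is finite on some
open interval. We write $\P_n^x$ for the law of the depth-$n$ BRW started from $x$,
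reweighted by $\exp(-\sum_{\tau\in[b]^n}H(\phi_\tau))$ and normalized. Expectation, variance
and covariance under this law are written $\E_n^x$, $\Var_n^x$ and $\Cov_n^x$.
\end{definition}

Theorem \ref{thm:brw} is the case where $H$ vanishes on $[-r,r]$ and is infinite elsewhere.
The general theorem of \cite{W} is recovered as Theorem \ref{thm:plateau} below. For the two
other models considered there we obtain the following, where $\log_+=\max\{0,\log\}$ and
$C$ again depends only on $b$.

\begin{theorem}\label{thm:sinh}
If $H(y)=\lambda\cosh(\sqrt\beta\,y)$ with $\lambda,\beta>0$, then
\[
    0\leq\Cov_n^0[\phi_{\tau_1},\phi_{\tau_2}]
    \leq C\max\{1,(\lambda\beta)^{-2}\}\,b^{-2\dist(\tau_1,\tau_2)} .
\]
\end{theorem}

\begin{theorem}\label{thm:power}
If $H(y)=\lambda|y|^\alpha$ with $\lambda>0$ and $\alpha\geq2$, then
$0\leq\Cov_n^0[\phi_{\tau_1},\phi_{\tau_2}]\leq Ce^{C\xi}\,b^{-2\dist(\tau_1,\tau_2)}$, where
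\[
    \xi=\min\Big\{\log_+\frac1\lambda,\quad \lambda^{-\frac1\alpha},\quad
    \lambda^{-\frac{\alpha-2}{\alpha^2}}+\frac1\alpha\log_+\frac1\lambda\Big\}.
\]
\end{theorem}

These imply \cite[Theorems 1.5 and 1.7]{W}. The third entry in the minimum is the bound of
\cite{W} without its additive constant, which grows with $\alpha$. The second entry gives
correlation length $O(r)$ for $H(y)=|y/r|^\alpha$ and $r\geq1$, uniformly in $\alpha$.
Such uniformity was anticipated in \cite[Remark 1.8]{W}.

\subsection{Confined surfaces and the renormalization group}

For the two-dimensional lattice free field between two walls, exponential decay is due to
McBryan and Spencer \cite{MS}. The correlation length $e^{O(r)}$, which corresponds to $O(r)$
on the tree, is due to Bricmont, El Mellouki and Fr\"ohlich \cite{BMF}.

Winstein \cite{W} treats the tree through the renormalized potentials $V_k$ defined below, in
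the formulation of Biskup and Huang \cite{BH}. That proof establishes that every $V_k''$ is
monotone on $[0,\infty)$, and then shows scale by scale that the interval on which $V_k''$ is
tiny recedes at linear speed. It passes to covariances by coupling the walk with a branching
Ornstein--Uhlenbeck walk, coupling that with independent walks, and applying a tail bound. We
keep the potentials $V_k$. The scale-by-scale analysis is replaced by the single inequality
\eqref{eq:key}, and the couplings by the identity \eqref{eq:cov}. Our argument bounds
covariances only, and does not reproduce the couplings of \cite{W}.

The plan of proving uniform convexity at one scale and propagating it by the Brascamp--Lieb
inequality is used by Abdelghani, Bauerschmidt, Hofstetter and Zeitouni \cite{ABHZ} for the
continuum hierarchical sinh--Gordon model. The propagation step also appears in
\cite[Lemmas 3.1 and 4.1]{W}. In \cite{ABHZ} the initial convexity comes from the GHS
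inequality and estimates specific to the $\cosh$ interaction. The main point of the present
article is that it can be read off from the variance of a single endpoint.

The auxiliary estimates are classical or close to known ones. Lemma \ref{lem:order} is the
moment inequality of Brascamp and Lieb \cite[Theorem 5.1]{BL} in the form given by Caffarelli
\cite[Corollary 6]{C}, and we prove it by the sign-change method of Karlin and Novikoff
\cite{KN}. Lemma \ref{lem:deficit} is a soft-wall variant of a lemma of Vempala
\cite[Lemma 4.7]{V} (see also \cite[Proposition 12]{DNS}); related variance estimates are due
to Hariya \cite{H}. The comparison with free covariances in Lemma \ref{lem:cov} is familiar
from the Helffer--Sj\"ostrand representation \cite{HS}. All of these are proved below.

\section{Outline of the proof}\label{sec:outline}

Here we state the two propositions on which everything rests and deduce the general theorem
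from them. Section \ref{sec:gauss} contains the one-dimensional estimates, Section
\ref{sec:convex} proves the propositions, and Section \ref{sec:init} treats the individual
potentials.

\subsubsection*{Notational conventions}

We fix a potential $H$. Throughout, $Z$ is a standard Gaussian, $y_+=\max\{y,0\}$ and
$\N=\{1,2,\dots\}$. The word \emph{free} refers to the BRW without reweighting. A convex
function is bounded below by an affine one, so all of our reweighted measures have Gaussian
tails. This justifies every differentiation under an integral sign.

\subsection{Renormalized potentials}

\begin{definition}
The \emph{renormalized potential} $V_k$ is defined by letting $e^{-V_k(x)}$ be the free
expectation of $\exp(-\sum_{\tau\in[b]^k}H(\phi_\tau))$ for the depth-$k$ BRW started from $x$.
\end{definition}

The weight factorizes over subtrees, which gives the following \emph{Markov property}. If $v$
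has height $k\geq1$, then under $\P_n^x$ and given $\phi_v$, the walk below $v$ has law
$\P_k^{\phi_v}$, and its $b$ branches are independent. Integrating out the increments below
$v$ replaces the weights of the endpoints below $v$ by the single factor $e^{-V_k(\phi_v)}$.
In particular,
\begin{equation}\label{eq:rec}
    V_0=H,\qquad e^{-V_{k+1}(x)}=\big(\E\,e^{-V_k(x+Z)}\big)^b .
\end{equation}
Thus $V_{k+1}(x)$ equals $bx^2/2-b\log\int e^{xy-y^2/2-V_k(y)}\,dy$ up to a constant, and so
\begin{equation}\label{eq:step}
    V_{k+1}''(x)=b\,(1-\Var[Y_{k,x}]),\qquad
    \text{where $Y_{k,x}$ has density proportional to } e^{xy-y^2/2-V_k(y)} .
\end{equation}

\subsection{Uniform convexity and its consequence}

Our hypothesis says that the potential is at least as convex as a pair of quadratic walls
placed at $\pm T$. It involves no symmetry or smoothness.

\begin{definition}
For $T\in\N$ and $\eps\in(0,1]$, put $G_{T,\eps}(y)=\frac\eps2(|y|-T)_+^2$. We say that
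$\wall(H,T,\eps)$ holds if $H-G_{T,\eps}$ is convex.
\end{definition}

\begin{proposition}\label{prop:seed}
If $\wall(H,T,\eps)$ holds, then $V_T''(x)\geq\eps\,b^{-T}e^{-T-6}$ for all $x\in\R$.
\end{proposition}

The idea is as follows. Up to a factor of order one, $V_T''(x)$ is the amount by which the
reweighting lowers the variance of the average of the $b^T$ endpoints. No covariance goes up,
so we may discard the off-diagonal terms of this variance, at the price of a factor $b^{-T}$.
What remains is the loss of variance of one endpoint. This is at least $\eps e^{-O(T)}$, because
a walk of $T$ steps travels distance $T$ with probability $e^{-O(T)}$.

\begin{proposition}\label{prop:decay}
Suppose that $V_K''\geq q$ on $\R$ for some $K\in\N$ and $q>0$. Then for all $n\geq1$, $x\in\R$
and $\tau_1,\tau_2\in[b]^n$,
\[
    0\leq\Cov_n^x[\phi_{\tau_1},\phi_{\tau_2}]\leq(K+bq^{-2})\,b^{2K-2\dist(\tau_1,\tau_2)} .
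\]
\end{proposition}

\subsection{The general theorem}

\begin{theorem}\label{thm:general}
If $\wall(H,T,\eps)$ or $\wall(V_1,T,\eps)$ holds, then for all $n\geq1$, $x\in\R$ and
$\tau_1,\tau_2\in[b]^n$,
\[
    0\leq\Cov_n^x[\phi_{\tau_1},\phi_{\tau_2}]
    \leq2e^{12}b^3\,\eps^{-2}\,(eb^2)^{2T}\,b^{-2\dist(\tau_1,\tau_2)} .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $q=\eps\,b^{-T}e^{-T-6}$. In the first case Proposition \ref{prop:seed} gives
$V_T''\geq q$. In the second case it gives $V_{T+1}''\geq q$, since by \eqref{eq:rec} the
$T$th renormalized potential of $V_1$ is $V_{T+1}$. Now apply Proposition \ref{prop:decay} with
$K=T$ or $K=T+1$, and note that $K\leq q^{-2}$.
\end{proof}

The hypothesis of \cite{W} is phrased differently, so we recall it from
\cite[Definitions 2.6 and 2.10]{W}. A potential $H$ is \emph{confining} if it is even and, for
each $a\geq0$, the set
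\[
    J_a=\{t\geq0:H(a+t)<\infty\text{ or }H(a-t)<\infty\}
\]
is an interval on which $t\mapsto H(a+t)-H(a-t)$ is convex. For $T\in\N$ and $\eps>0$, the
condition $\plat(H,T,\eps)$ means that $H$ is confining and $V_1''(T)\geq\eps$. (In \cite{W} this
inequality is written in terms of the remainder $bx^2/2-V_1(x)$.) The next statement is
\cite[Theorem 2.19]{W} with explicit exponents.

\begin{theorem}\label{thm:plateau}
There is a constant $C$ depending only on $b$ such that $\plat(H,T,\eps)$ implies, for all
$n\geq1$ and $\tau_1,\tau_2\in[b]^n$,
\[
    0\leq\E_n^0[\phi_{\tau_1}\phi_{\tau_2}]
    \leq C\exp\Big(-2(\log b)\,\dist(\tau_1,\tau_2)+(2+4\log b)\,T+2\log\frac1\eps\Big).
\]
\end{theorem}

\section{Log-concave tilts of a Gaussian}\label{sec:gauss}

Pr\'ekopa's theorem \cite{P} states that if $f:\R\times\R^m\to[0,\infty)$ is log-concave and
integrable, then $y\mapsto\int f(y,z)\,dz$ is log-concave. We use it in the following form. In
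this section the convex functions $W$ and $U$ may take the value $\infty$.

\begin{lemma}\label{lem:marginal}
Let $X$ be a standard Gaussian vector in $\R^N$, and let $L$ be an affine function of $X$ with
variance $\sigma^2>0$. Reweight the law of $X$ by $e^{-G(L)-W(X)}$, where $G:\R\to\R$ is convex
and $W$ is convex and finite on an open set. Then $L$ has density
$\exp(-y^2/(2\sigma^2)-G(y)-U(y))$ for some convex $U$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:marginal}]
After a rotation we have $L=\mu+\sigma X_1$, and the reweighted density of $X_1$ is proportional
to $e^{-t^2/2-G(\mu+\sigma t)}\int e^{-|z|^2/2-W(t,z)}\,dz$. The integral is log-concave in $t$ by
Pr\'ekopa's theorem. Substitute $y=\mu+\sigma t$ and absorb the affine terms into $U$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $Y$ have density $\exp(-y^2/(2\sigma^2)-U(y))$ with $U$ convex. Then
$\E\,\psi(Y-\E Y)\leq\E\,\psi(\sigma Z)$ for every convex $\psi:\R\to\R$ of at most quadratic
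growth. In particular, $\Var[Y]\leq\sigma^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:order}]
Let $f$ and $g$ be the densities of $Y-\E Y$ and $\sigma Z$, and assume that they are not equal
almost everywhere. The ratio $f/g$ is log-concave, so $I=\{f>g\}$ is an interval of positive
length. The function $f-g$ integrates to zero against every affine function. Hence $I\neq\R$.
Nor is $I$ a half-line with endpoint $c$, since then $(y-c)(f(y)-g(y))$ would have constant sign.
So $I$ is bounded. Let $\ell$ be the affine function which agrees with $\psi$ at its two
endpoints. Then $\psi\leq\ell$ on $I$ and $\psi\geq\ell$ off $I$, so that
$\int\psi\,(f-g)=\int(\psi-\ell)(f-g)\leq0$.
\end{proof}

We next quantify how much variance is lost to a pair of walls.

\begin{lemma}\label{lem:deficit}
Let $T\in\N$ and $\eps\in(0,1]$, and let $Y$ have density $e^{-F}$, where
$F(y)=y^2/(2T)+G_{T,\eps}(y)+U(y)$ with $U$ convex. Then $T-\Var[Y]\geq\eps e^{-T-6}$.
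\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:deficit}]
Replacing $Y$ by $-Y$ if necessary, assume that $a=\E Y\geq0$. Put
\[
    \Delta=T-\Var[Y]\qquad\text{and}\qquad A=\E\,(Y-a-T)_+^2 .
\]
The function $\psi(y)=y^2-(y-T)_+^2$ is convex, since $\psi'(y)=2\min\{y,T\}$. Applying
Lemma \ref{lem:order} to it gives
\begin{equation}\label{eq:tail}
    \Delta+A\geq\E\,(\sqrt T Z-T)_+^2\geq\P[Z\geq\sqrt T+1]
    \geq\frac{e^{-(\sqrt T+2)^2/2}}{\sqrt{2\pi}}\geq e^{-T-5}.
\end{equation}
If $Y$ takes values in $[-T,T]$, as in the setting of Theorem \ref{thm:brw}, then $A=0$ and we
are done.

In general we bound $A$ by integrating by parts. Write $F'$ for the right derivative of $F$. For
$u<a<w$ in the interior of $\{F<\infty\}$ we have
\[
    \int_u^w(y-a)F'(y)e^{-F(y)}\,dy=\int_u^we^{-F(y)}\,dy-\Big[(y-a)e^{-F(y)}\Big]_u^w\leq1 .
\]
Let $[u,w]$ exhaust this interior. Since $\E[Y-a]=0$, monotone convergence gives
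$\E[(Y-a)(F'(Y)-F'(a))]\leq1$. Both $U'$ and $G_{T,\eps}'$ are nondecreasing, and for $y\geq a+T$
we have $G_{T,\eps}'(y)-G_{T,\eps}'(a)=\eps(y-\max\{a,T\})\geq\eps(y-a-T)$. Therefore
\[
    (y-a)(F'(y)-F'(a))\geq\frac{(y-a)^2}{T}+\eps\,(y-a-T)_+^2 .
\]
Taking expectations yields $\eps A\leq\Delta/T\leq\Delta$. Together with \eqref{eq:tail}, this
gives $\eps e^{-T-5}\leq2\Delta$.
\end{proof}

\section{Convexity of the renormalized potentials}\label{sec:convex}

We now prove Propositions \ref{prop:seed} and \ref{prop:decay}. The sum
$\sum_\tau H(\phi_\tau)$ is a convex function of the increments. So Lemmas \ref{lem:marginal}
(with $G=0$) and \ref{lem:order} show that
\begin{equation}\label{eq:BL}
    \text{the variance under $\P_n^x$ of an affine function of the increments is at most its free variance.}
\end{equation}
We will also use that $\Var[h(Y)]\leq\|h'\|_\infty^2\Var[Y]$, which follows from the formula
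$\Var[h(Y)]=\frac12\E(h(Y)-h(\tilde Y))^2$ with $\tilde Y$ an independent copy of $Y$.

\subsection{Two identities}

In the tree of depth $k\geq1$, let
\[
    S=b^{-k}\sum_{\tau\in[b]^k}\phi_\tau=x+\sum_{u\neq\varnothing}b^{-|u|}\zeta_u
\]
be the average of the endpoints. Its free variance is $s_k=b^{-1}+\dots+b^{-k}$, which satisfies
$b^{-1}\leq s_k<1$ and $s_{k+1}=(1+s_k)/b$. Put $m_k(x)=\E_k^x[S]$. By the symmetry of the tree,
this is also the mean of each endpoint.

\begin{lemma}\label{lem:mean}
For $k\geq1$ and $x\in\R$, we have
\begin{equation}\label{eq:mean}
    m_k'(x)=\frac{\Var_k^x[S]}{s_k}=1-s_kV_k''(x)\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
For the free walk, $\Cov[S,\phi_\tau]$ does not depend on $\tau$, so it equals $s_k$. Thus $S$ is
independent of $(\phi_\tau-S)_{\tau\in[b]^k}$, whose law does not depend on $x$. It follows that
moving the starting point from $0$ to $x$ multiplies the free density of the endpoints by
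$\exp(xS/s_k-x^2/(2s_k))$. Hence
\[
    V_k(x)=V_k(0)+\frac{x^2}{2s_k}-\log\E_k^0\big[e^{xS/s_k}\big]
    \qquad\text{and}\qquad
    m_k(x)=\frac{\E_k^0[Se^{xS/s_k}]}{\E_k^0[e^{xS/s_k}]} .
\]
Differentiating the first formula twice and the second once gives the two equalities. The upper
bound is \eqref{eq:BL}.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $\tau_1,\tau_2\in[b]^n$ have last common ancestor $v$, and put $d=\dist(\tau_1,\tau_2)$. If
$d\geq1$, then
\begin{equation}\label{eq:cov}
    \Cov_n^x[\phi_{\tau_1},\phi_{\tau_2}]=\Var_n^x[m_d(\phi_v)] .
\end{equation}
For every $d\geq0$, we have $0\leq\Cov_n^x[\phi_{\tau_1},\phi_{\tau_2}]\leq n-d$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Let $d\geq1$. By the Markov property, given $\phi_v$ the two endpoints are independent and each
has mean $m_d(\phi_v)$. This proves \eqref{eq:cov}. Since $|m_d'|\leq1$, the right-hand side is at
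most $\Var_n^x[\phi_v]$, which is at most $n-d$ by \eqref{eq:BL}. The case $d=0$ is \eqref{eq:BL}
itself.
\end{proof}

\subsection{From one endpoint to uniform convexity}

\begin{proof}[Proof of Proposition \ref{prop:seed}]
Work in the tree of depth $T$, started from any $x\in\R$. For an endpoint $\tau$, the function
$W=\sum_{\tau'}H(\phi_{\tau'})-G_{T,\eps}(\phi_\tau)$ is convex by hypothesis, and $\phi_\tau$ has
free variance $T$. So Lemmas \ref{lem:marginal} and \ref{lem:deficit} give
$T-\Var_T^x[\phi_\tau]\geq\eps e^{-T-6}$. By \eqref{eq:mean},
\begin{equation}\label{eq:key}
    s_T^2\,V_T''(x)=s_T-\Var_T^x[S]
    =b^{-2T}\sum_{\tau,\tau'\in[b]^T}\Big(T-\dist(\tau,\tau')-\Cov_T^x[\phi_\tau,\phi_{\tau'}]\Big)
    \geq b^{-T}\eps e^{-T-6}.
\end{equation}
In the last step we kept only the $b^T$ diagonal terms, as every term is nonnegative by
Lemma \ref{lem:cov}. Since $s_T<1$, the proposition follows.
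\end{proof}

\subsection{From uniform convexity to correlation decay}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Nonnegativity is part of Lemma \ref{lem:cov}. For $k\geq K$ put $\rho_k=b^{K-k}/q$. We claim that
\begin{equation}\label{eq:convex}
    V_k''\geq q_k:=\frac1{s_k+\rho_k}\qquad\text{on }\R .
\end{equation}
This holds for $k=K$ because $q_K\leq q$. If it holds for $k$, then Lemma \ref{lem:order} gives
$\Var[Y_{k,y}]\leq1/(1+q_k)$ for every $y$, and so by \eqref{eq:step},
\[
    V_{k+1}''\geq\frac{bq_k}{1+q_k}=\frac b{1+s_k+\rho_k}=q_{k+1} .
\]

Now let $v$ be a vertex of height $k$, where $K\leq k\leq n$. By \eqref{eq:mean} and
\eqref{eq:convex}, we have $0\leq m_k'\leq1-s_kq_k=\rho_kq_k$. We also have
$\Var_n^x[\phi_v]\leq1/q_k$. This is trivial if $v$ is the root. Otherwise, integrate out the
increments below $v$ to produce the factor $e^{-V_k(\phi_v)}$. Since $V_k(y)-q_ky^2/2$ is convex,
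the bound follows from Lemma \ref{lem:marginal} with $G(y)=q_ky^2/2$ and Lemma \ref{lem:order}.
Using $q_k\leq1/s_k\leq b$, we conclude that
\begin{equation}\label{eq:final}
    \Var_n^x[m_k(\phi_v)]\leq\rho_k^2\,q_k\leq b\,q^{-2}\,b^{2K-2k}.
\end{equation}

If $\dist(\tau_1,\tau_2)\geq K$, the proposition follows from \eqref{eq:cov} and \eqref{eq:final}.
For smaller distances, by Cauchy--Schwarz it suffices to show that
$\Var_n^x[\phi_\tau]\leq K+bq^{-2}$ for each endpoint $\tau$. If $n\leq K$, this follows from
\eqref{eq:BL}. If $n>K$, condition on $\phi_v$, where $v$ is the ancestor of $\tau$ at height $K$.
The conditional variance is at most $K$ by \eqref{eq:BL}, and the variance of the conditional mean
is at most $bq^{-2}$ by \eqref{eq:final}.
\end{proof}

\begin{remark}
The rate $b^{-2\dist}$ in Theorem \ref{thm:general} cannot be improved in general. For
$H(y)=y^2/2$ every $Y_{k,x}$ is Gaussian, and \eqref{eq:step} gives
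$V_k''=1/(s_k+b^{-k})\in[1,b]$ for $k\geq1$. Hence $m_k$ is linear with slope at least $b^{-k}$. A
vertex of height $1\leq d<n$ has variance $1/(1+V_d'')\geq1/(1+b)$ given its parent. By
\eqref{eq:cov}, the covariance at distance $d$ is therefore at least $b^{-2d}/(1+b)$.
\end{remark}

\section{The initial potentials}\label{sec:init}

It remains to check the hypothesis of Theorem \ref{thm:general} in each case. Note that a convex
$C^2$ function $H$ satisfies $\wall(H,T,\eps)$ as soon as $H''(y)\geq\eps$ for $|y|\geq T$.

\subsection{Small balls, the sinh--Gordon model and power potentials}

\begin{proof}[Proof of Theorem \ref{thm:brw}]
Let $H$ vanish on $[-r,r]$ and be infinite elsewhere, and let $T=\lceil r\rceil$. Then
$H-G_{T,1}=H$, so $\wall(H,T,1)$ holds. Apply Theorem \ref{thm:general} and use $T\leq r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sinh}]
Here $H''\geq\lambda\beta$, so $\wall(H,1,\min\{1,\lambda\beta\})$ holds.
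\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
We have $H''(y)\geq\lambda|y|^{\alpha-2}$. If $\lambda\geq1$, then $\wall(H,1,1)$ holds, which
suffices. If $\lambda<1$, then $\wall(H,T,\eps)$ holds with $T=\lceil\lambda^{-\theta}\rceil$ and
$\eps=\lambda^{1-\theta(\alpha-2)}$, for each of $\theta=0$, $1/\alpha$ and $(\alpha-2)/\alpha^2$.
The corresponding values of $\log(1/\eps)$ are
\[
    \log\frac1\lambda,\qquad
    \frac2\alpha\log\frac1\lambda\leq2\lambda^{-\frac1\alpha},\qquad
    \frac{4\alpha-4}{\alpha^2}\log\frac1\lambda\leq\frac4\alpha\log\frac1\lambda .
\]
Theorem \ref{thm:general} now gives the three entries in the definition of $\xi$.
\end{proof}

\subsection{Confining potentials}

The following lemma serves only to translate the hypothesis of \cite{W} into ours. It is a
one-site GHS inequality in the sense of Ellis, Monroe and Newman \cite{EMN}. The short argument we
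give is that of the base case of \cite[Lemma 3.2]{W}.

\begin{lemma}\label{lem:ghs}
If $H$ is confining, then $V_1'''(x)\geq0$ for all $x\geq0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ghs}]
Let $g$ be the density of $Y=Y_{0,x}$ and put $a=\E Y$. Then $H(a)<\infty$, and $a\geq0$ because
$g(y)\geq g(-y)$ for $y\geq0$. With $h(t)=g(a-t)-g(a+t)$, differentiating \eqref{eq:step} gives
\[
    V_1'''(x)=-b\,\E(Y-a)^3=b\int_0^\infty t^3h(t)\,dt,
    \qquad\text{while}\qquad\int_0^\infty t\,h(t)\,dt=0 .
\]
For $t\geq0$ outside $J_a$ we have $h(t)=0$. On $J_a$ the sign of $h(t)$ is that of
\[
    \log\frac{g(a-t)}{g(a+t)}=2(a-x)t+H(a+t)-H(a-t).
\]
This function is convex and vanishes at $0$, so once it is positive it stays positive. If $h$ is
never positive, then $h=0$ almost everywhere and we are done. Otherwise there is $t_0\geq0$ with
$h\leq0$ on $[0,t_0)$ and $h\geq0$ on $(t_0,\infty)$, and then
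$\int_0^\infty t^3h(t)\,dt=\int_0^\infty t\,(t^2-t_0^2)\,h(t)\,dt\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plateau}]
The function $V_1$ is smooth and even, and it is convex by \eqref{eq:mean}. By
Lemma \ref{lem:ghs}, we have $V_1''(y)\geq V_1''(T)\geq\eps$ for $|y|\geq T$. Also $\eps\leq b$ by
\eqref{eq:step}. Hence $\wall(V_1,T,\eps/b)$ holds, and Theorem \ref{thm:general} applies. Finally,
the endpoints are centered under $\P_n^0$ because $H$ is even, so their covariance equals
$\E_n^0[\phi_{\tau_1}\phi_{\tau_2}]$.
\end{proof}

\end{document}
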